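\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title[General sources in time-fractional evolution equations]{Identification of general source terms in time-fractional evolution equations: invisible sources and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

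\begin{document}

\begin{abstract}
We study the recovery of a source $f(t,x)$ in a diffusion equation of time-fractional order $\alpha\in(0,2)$ from the values of the solution in a subdomain. The source is switched off before the observation ends, but its variables need not be separated. First, we describe all the sources that produce zero data; non-zero ones exist exactly when $\alpha$ is rational. Second, for every $\alpha$ we determine the optimal modulus of conditional stability, up to multiplicative constants. For sources bounded in a Sobolev norm of order $s$ and noise level $\eps$, it is $N^{-s}$, where $N$ is the first positive integer such that $e^{-N^3}\prod_{n\le N}\mathrm{dist}(n\alpha,\Z)^N\le\eps$. In particular, the optimal modulus is $|\log\eps|^{-s/3}$ for almost every $\alpha$, and no order does better.

\medskip
\noindent{\bf Keywords:} inverse source problems, fractional diffusion equation, uniqueness, optimal stability, Diophantine approximation.

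\medskip
\noindent{\bf Mathematics subject classification 2020:} 35R30, 35R11.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Settings}
We work in the framework of Kian, Soccorsi, Xue and Yamamoto \cite{KSXY}. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain of class $C^2$, and put $\cA_q:=-\mathrm{div}(a\nabla\,\cdot)+q$. The matrix $a\in C^1(\overline\Omega;\R^{d\times d})$ is symmetric and uniformly elliptic. The functions $q\in L^\kappa(\Omega)$, $\kappa>d$, and $\rho\in L^\infty(\Omega)$ are bounded below by positive constants. For $\alpha\in(0,2)$, let $u$ be the weak solution to
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
(\rho\,\partial_t^\alpha+\cA_q)u&=&f&\mbox{in }(0,T)\times\Omega,\\
B_\star u&=&0&\mbox{on }(0,T)\times\partial\Omega,\\
\partial_t^ku(0,\cdot)&=&0&\mbox{in }\Omega,\quad 0\le k<\alpha.
\end{array}\right.
\end{equation}
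Here $\partial_t^\alpha$ is the Caputo derivative, and $B_\star$ is either the trace or the conormal derivative. We denote by $A$ the self-adjoint realization of $\rho^{-1}\cA_q$, with this boundary condition, in $H:=L^2(\Omega;\rho\,dx)$. It has compact resolvent and first eigenvalue $\lambda_1>0$.

Fix $T_0\in(0,T)$, $T_1\in[0,T)$ and a non-empty open set $\Omega'\subset\Omega$ with $\Omega\setminus\overline{\Omega'}\ne\emptyset$. We consider all sources such that
\begin{equation}\label{src}
f\in L^1(0,T;L^2(\Omega)),\qquad f(t,\cdot)=0\ \mbox{ for }t>T_0 .
\end{equation}

\textbf{Inverse Problem} (IP): Determine a source $f$ satisfying \eqref{src} from the restriction of $u$ to $Q':=(T_1,T)\times\Omega'$.

The support condition in \eqref{src} cannot be dropped. Without it, uniqueness fails for every $\alpha$, see \cite[Appendix]{KSXY}.

\subsection{Motivations}
Equation \eqref{eq} is a standard model of anomalous diffusion \cite{MK}. In this model (IP) amounts to reconstructing a past release of a contaminant, which may have moved and changed shape, from a local record of its concentration. As we recall below, uniqueness for such general sources is known only when $\alpha$ is irrational. A physical parameter is never known accurately enough to check this hypothesis. It is therefore natural to ask what is lost when $\alpha$ is rational, and how much of $f$ can be recovered from noisy data.

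\subsection{A short review of earlier results}
Most results concern products $f(t,x)=\sigma(t)g(x)$. The main theorem of \cite{KSXY} says that such a product satisfying \eqref{src} is zero if $u$ vanishes in $(0,T)\times\Omega'$; see \cite{JLLY} for the case $\sigma(0)\ne0$. Kian, Liu and Yamamoto \cite{KLY} removed the support condition on $\sigma$ when $g$ vanishes in $\Omega'$. Janno and Kian \cite{JK} and Yamamoto \cite{Y} used data collected only after the source is switched off. For irrational $\alpha$, both factors are recovered in \cite{JK} from boundary data, and in \cite{CJKL} from sparse boundary data on a disc.

The closest result to ours is due to Janno \cite{J}. For irrational $\alpha\in(0,1)$ and constant coefficients, he proves that a partial measurement of the boundary flux determines a general, sufficiently regular source obeying \eqref{src}, together with the initial state. As for stability, logarithmic estimates for the spatial factor of a product were obtained by Kian, Soccorsi and Triki \cite{KST}. We know of no earlier stability estimate for (IP), and of no description of its null space for rational $\alpha\ne1$.

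\subsection{Main results}
Functions of time are extended by zero, and $\wh v(p):=\int_0^\infty e^{-pt}v(t)\,dt$. Our first result identifies the sources that produce zero data.

\begin{thm}\label{t1}
Let $\alpha\in(0,2)$ and let $f$ satisfy \eqref{src}. If $\alpha=1$, assume that $T_1=0$.
\begin{enumerate}[(i)]
\item If $\alpha$ is irrational, then $u_{|Q'}=0$ if and only if $f=0$.
\item If $\alpha=m/n$ in lowest terms, then $u_{|Q'}=0$ if and only if
\begin{equation}\label{null}
f=\rho\,\big(\partial_t^m-(-A)^n\big)w
\end{equation}
for some $w\in C(\R;H)$ which vanishes for $t\notin[0,T_0]$ and vanishes in $\R\times\Omega'$.
\end{enumerate}
\end{thm}

Identity \eqref{null} means that $\wh w(p)\in D(A^n)$ and $\wh f(p)=\rho(p^m-(-A)^n)\wh w(p)$ for all $p\in\C$. Theorem \ref{t1} contains \cite[Theorem 1.1]{KSXY}, see Remark \ref{r1}. Part (i) is the counterpart of Janno's theorem for internal data, and we prove it by his idea of using all the branches of $p^\alpha$. Part (ii) shows that the irrationality assumed in \cite{J,JK} cannot be removed, even for products.

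\begin{cor}\label{c1}
Let $\alpha\in(0,2)$ be rational and let $\mathcal O$ be a ball with $\overline{\mathcal O}\subset\Omega$. There are two distinct sources $\sigma_j(t)g_j(x)$, $j=1,2$, satisfying \eqref{src}, whose solutions coincide in $(0,T)\times(\Omega\setminus\overline{\mathcal O})$.
\end{cor}

We turn to stability. For $s>0$ we put
$$\|F\|_s:=\|F\|_{H^s(0,T;H)}+\|A^{s/2}F\|_{L^2(0,T;H)},$$
and we define
$$\omega_\alpha(\eps):=\sup\big\{\|f\|_{L^2((0,T)\times\Omega)}:\ f\mbox{ satisfies \eqref{src}},\ \|\rho^{-1}f\|_s\le1,\ \|u\|_{L^2(Q')}\le\eps\big\}.$$
By linearity, $\omega_\alpha$ is the best possible modulus of conditional stability for (IP). Next we set $\delta_n:=\mathrm{dist}(n\alpha,\Z)$ and
$$N_\alpha(\eps):=\min\big\{N\ge1:\ e^{-N^3}(\delta_1\delta_2\cdots\delta_N)^N\le\eps\big\},\qquad\min\emptyset:=+\infty .$$
The main result of this article is as follows.

\begin{thm}\label{t2}
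Assume that $\rho$ is Lipschitz continuous. Let $s>0$ and $0<\alpha_-<1<\alpha_+<2$. There is a constant $C>0$ such that
\begin{equation}\label{main}
C^{-1}N_\alpha(\eps)^{-s}\le\omega_\alpha(\eps)\le C\,N_\alpha(\eps)^{-s}\qquad\mbox{for all }\alpha\in[\alpha_-,\alpha_+]\mbox{ and }\eps\in[0,1].
\end{equation}
\end{thm}

\begin{cor}\label{c2}
Under the assumptions of Theorem \ref{t2}, the following holds for $\alpha\in[\alpha_-,\alpha_+]$.
\begin{enumerate}[(i)]
\item If $\alpha=m/n$ in lowest terms, then $C^{-1}n^{-s}\le\omega_\alpha(0)\le Cn^{-s}$.
\item There is $c>0$, independent of $\alpha$, such that $\omega_\alpha(\eps)\ge c|\log\eps|^{-s/3}$ for $0<\eps\le1/2$.
\item Let $\gamma\ge2$. Then $\omega_\alpha(\eps)=O(|\log\eps|^{-s/(\gamma+1)})$ as $\eps\to0$ if and only if there is $C_\alpha>0$ such that $\delta_n\ge\exp(-C_\alpha n^\gamma)$ for all $n\ge1$.
\end{enumerate}
In particular, $\omega_\alpha(\eps)\asymp|\log\eps|^{-s/3}$ as $\eps\to0$ for almost every $\alpha$, and for every algebraic irrational $\alpha$.
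\end{cor}

Thus a rational order with denominator $n$ determines the source up to an error of size $n^{-s}$, and no better. Since $N_\alpha$ does not depend on $T_1$, observing from the initial time improves only the constants in \eqref{main}. Unlike \cite{J}, we do not treat the recovery from lateral data or with an unknown initial state.

The proof of Theorem \ref{t2} views the data as the restriction of a holomorphic function of two variables to the curve $\zeta\mapsto(e^\zeta,e^{\alpha\zeta})$. Coman and Poletsky \cite{CP} showed that Diophantine approximation governs the size of polynomials on this curve. For typical $\alpha$ and degree $N$, their sharp constant has logarithm of order $N^2\log N$. Our functions are not polynomials, and their high-order terms can hide the low-order ones. This leads to the order $N^3$. The upper bound in \eqref{main} also requires removing the poles of the observed resolvent of $A$, which we do by adapting the dyadic iteration of Lebeau and Robbiano \cite{LR}.

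\subsection{Outline}
Section \ref{s2} collects properties of \eqref{eq} and of $A$. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section \ref{s3}. In Section \ref{s4} we derive Theorem \ref{t2} and Corollary \ref{c2} from an upper and a lower bound, which are established in Sections \ref{s5} and \ref{s6}. The Appendix deals with the spectral inequality for $A$.

\section{Direct problem: time-analyticity and spectral tools}\label{s2}

Throughout, $\alpha\in[\alpha_-,\alpha_+]$. The positive constants $C$ and $c$, and the threshold implicit in ``$N$ large'', may depend on $\Omega,\Omega',a,q,\rho,T_0,T_1,T,s,\alpha_\pm$, but not on $\alpha$, $N$ or $f$. We write $F:=\rho^{-1}f$ and $\sinc\xi:=\xi^{-1}\sin\xi$. We let $\chi:H\to Y:=L^2(\Omega';\rho\,dx)$ be the restriction operator, $\pi_\lambda$ the projection onto $\ker(A-\lambda)$, and $\Pi_\mu:=\sum_{\lambda\le\mu^2}\pi_\lambda$.

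We shall use two standard facts. First, $A$ is local: if $v\in D(A)$ and $\chi v=0$, then $\chi Av=0$. Second, by elliptic unique continuation, $\chi\pi_\lambda v=0$ implies $\pi_\lambda v=0$, see \cite[Section 3.1, Step 4]{KSXY}.

\subsection{Representation of the solution}
Fix $\vartheta\in(\pi/2,\pi/\alpha_+)$. The spectral theorem gives
\begin{equation}\label{res}
\|(A+p^\alpha)^{-1}\|\le C(1+|p|^\alpha)^{-1},\qquad|\arg p|\le\vartheta .
\end{equation}
As in \cite[Section 2]{KSXY}, the solution to \eqref{eq} is given, and extended to all $t>0$, by
$$u(t)=\int_0^t\mathcal S(t-\tau)F(\tau)\,d\tau,\qquad\mathcal S(t):=\frac1{2\pi i}\int e^{tp}(A+p^\alpha)^{-1}dp .$$
The contour consists of two half-lines of arguments $\pm\vartheta$, joined by a circular arc. Moreover,
\begin{equation}\label{lap}
\wh u(p)=(A+p^\alpha)^{-1}\wh F(p),\qquad\re p>0 .
\end{equation}
The function $\mathcal S$ is holomorphic in the sector $\Sigma:=\{t\ne0:\ |\arg t|<\frac12(\vartheta-\frac\pi2)\}$. Taking the arc of radius $1/|t|$, we get from \eqref{res} that $\|\mathcal S(t)\|\le C\min(|t|^{\alpha-1},|t|^{-1})$ in $\Sigma$. Hence, under \eqref{src}, $u$ is holomorphic in $T_0+\Sigma$ and
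\begin{equation}\label{ana}
\|u\|_{L^1(0,T;H)}+\sup_{t\in T_0+\Sigma}|t-T_0|\,\|u(t)\|\le C\|F\|_{L^1(0,T;H)} .
\end{equation}

\subsection{Removing the poles of the observed resolvent}
In this subsection $\rho$ is Lipschitz continuous. It then follows from \cite[Theorem 1]{BM}, as explained in the Appendix, that
\begin{equation}\label{sp0}
\|\Pi_\mu v\|\le Ce^{C\mu}\|\chi\Pi_\mu v\|,\qquad v\in H,\ \mu>0 .
\end{equation}
Consequently, there is $C_*>0$ such that
\begin{equation}\label{sp}
\|v\|\le e^{C_*\mu}\big(\|\chi v\|+\|v-\Pi_\mu v\|\big),\qquad v\in H,\ \mu\ge1 .
\end{equation}

\begin{prop}\label{pD}
There is an entire function $\mathcal D:\C\to\cB(Y)$ such that $\mathcal D(z)\chi(A+z)^{-1}$ extends to an entire function, and
$$\|\mathcal D(z)\|+\|\mathcal D(z)\chi(A+z)^{-1}\|\le C\exp\big(C|z|^{1/\alpha_+}\big),\qquad z\in\C .$$
Moreover, $\|\mathcal D(z)y\|\ge\|y\|/4$ for all $y\in Y$ and $|z|\le c$.
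\end{prop}

\begin{proof}
Put $\mu_n:=2^{n-1}\sqrt{\lambda_1}$ for $n\ge0$, so that $\Pi_{\mu_0}=0$. By \eqref{sp0} there are $B_n\in\cB(Y,H)$ with
$$B_0=0,\qquad B_n\chi\Pi_{\mu_n}=\Pi_{\mu_n},\qquad1+\|B_n\|\le e^{C2^n}.$$
For an integer $\nu\ge1$, define
$$\theta_n(z):=\big(\sinc(e\sqrt z/\mu_n)\big)^{\nu2^n},\qquad\Theta_n:=\prod_{l\ge n}\theta_l .$$
These functions are entire, since $\theta_n=1+O(2^{-n})$ on compact sets. They equal $1$ at the origin and are bounded by $1$ on $[0,\infty)$, and $|\theta_n(\lambda)|\le e^{-\nu2^n}$ for $\lambda\ge\mu_n^2$. For $\xi\in\C$ we have $\log|\sinc\xi|\le\min(|\xi|,|\xi|^2)\le|\xi|^{2/\alpha_+}$. As $\sum_n2^{n(1-2/\alpha_+)}<\infty$, this gives
\begin{equation}\label{Th}
|\Theta_n(z)|\le\exp\big(C\nu|z|^{1/\alpha_+}\big),\qquad z\in\C,\ n\ge0 .
\end{equation}

The operator $K_n:=(I-B_n\chi)\theta_n(A)$ vanishes on the range of $\Pi_{\mu_n}$, so $\|K_n\|\le e^{(C-\nu)2^n}$. We fix $\nu$ so large that $\|K_n\|(1+\|B_{n+1}\|)\le1/3$ for all $n$. Then $G_n:=K_0\cdots K_{n-1}B_n$ has norm at most $3^{-n}$. Iterating the identity $\Theta_n(A)=B_n\chi\Theta_n(A)+K_n\Theta_{n+1}(A)$, we obtain
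\begin{equation}\label{tel}
\Theta_0(A)=\sum_{n\ge1}G_n\chi\Theta_n(A).
\end{equation}

We set $\mathcal D(z):=\Theta_0(-z)I-\sum_{n\ge1}\Theta_n(-z)\chi G_n$. Then $\|\mathcal D(0)-I\|\le1/2$, which gives the last claim. By \eqref{tel},
$$\mathcal D(z)\chi(A+z)^{-1}=\chi\mathcal R_0(z)-\sum_{n\ge1}\chi G_n\chi\mathcal R_n(z),\qquad\mathcal R_n(z):=\frac{\Theta_n(-z)-\Theta_n(A)}{A+z}.$$
For $\lambda\ge0$, the function $z\mapsto(\Theta_n(-z)-\Theta_n(\lambda))/(\lambda+z)$ is entire. It is bounded by $C\exp(C|z|^{1/\alpha_+})$ uniformly in $n$ and $\lambda$, by \eqref{Th} when $|\lambda+z|\ge1$ and by the maximum principle otherwise. The result follows.
\end{proof}

\subsection{Localized elements of $D(A^k)$}
Since the coefficients are not smooth, test functions need not belong to $D(A^k)$. We replace them by using the finite speed of propagation for the wave equation, as in \cite{CGT}. Let $\mathcal O$ be a ball with $\overline{\mathcal O}\subset\Omega\setminus\Omega'$, and let $h_0$ be the characteristic function of the concentric ball of half the radius. There is $r_0>0$ such that $\cos(r\sqrt A)h_0$ is supported in $\mathcal O$ for $|r|\le r_0$. For an integer $K\ge1$ we put
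$$h_K:=\big(\sinc(r_0\sqrt A/K)\big)^Kh_0\in D(A^{K/2}).$$
This is the average of $\cos(r\sqrt A)h_0$ with respect to a probability measure on $[-r_0,r_0]$. Hence $\chi A^kh_K=0$ for all integers $0\le k\le K/2$. By induction on $k$, we get for $z\notin(-\infty,-\lambda_1]$ that
\begin{equation}\label{loc}
\chi(A+z)^{-1}(-A)^kh_K=z^k\chi(A+z)^{-1}h_K,\qquad0\le k\le K/2 .
\end{equation}

\begin{lem}\label{lG}
Let $\rho$ be Lipschitz continuous. For $N$ large, $K\ge1$ and $0\le z\le N^2$, we have $\|\chi(A+z)^{-1}h_K\|\ge C^{-N}$.
\end{lem}

\begin{proof}
The even function $y(r):=\chi\cos(r\sqrt A)(A+z)^{-1}h_0$ satisfies $y''=zy$ on $[-r_0,r_0]$. Thus $y(r)=\cosh(r\sqrt z)y(0)$, and averaging in $r$ gives $\|\chi(A+z)^{-1}h_K\|\ge\|\chi(A+z)^{-1}h_0\|$.

By the maximum principle, $v(t):=e^{-tA}h_0$ takes its values in $[0,1]$. For $1/N\le t\le2/N$, inequality \eqref{sp} with $\mu=(C_*+1)N$ yields
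$$0<\|v(2)\|\le\|v(t)\|\le e^{C_*\mu}\|\chi v(t)\|+e^{-\mu}\|h_0\|.$$
So $\|\chi v(t)\|\ge C^{-N}$ for these $t$. Therefore, with a larger $C$,
$$\int_{\Omega'}\big((A+z)^{-1}h_0\big)\rho\,dx\ge\int_{1/N}^{2/N}e^{-zt}\|\chi v(t)\|^2dt\ge C^{-N},$$
and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\section{Invisible sources}\label{s3}

\subsection{Proof of Theorem \ref{t1}}
We assume that $u_{|Q'}=0$ in the first three steps, and prove the converse in the fourth.

\smallskip\noindent{\it Step 1: The branches of the Laplace transform.}
By analyticity, $\chi u(t)=0$ for $t>T_1$, so $V:=\chi\wh u$ is entire. In view of \eqref{lap}, the meromorphic functions $\chi(A+e^{\alpha\zeta})^{-1}\wh F(e^\zeta)$ and $V(e^\zeta)$ agree for real $\zeta$, hence in $\C$. Let $p=e^\zeta$ be such that $|p|^\alpha$ is not an eigenvalue of $A$. Replacing $\zeta$ by $\zeta+2\pi il$, we find
\begin{equation}\label{br}
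\chi(A+z_l)^{-1}\wh F(p)=V(p),\qquad z_l:=e^{\alpha(\zeta+2\pi il)},\quad l\in\Z .
\end{equation}
We claim that $V=0$. For $\alpha=1$ this holds because $T_1=0$. Otherwise $z_0\ne z_1$. The function $v:=(A+z_0)^{-1}\wh F(p)-(A+z_1)^{-1}\wh F(p)$ satisfies $\chi v=0$, whence $0=\chi Av=(z_1-z_0)V(p)$.

\smallskip\noindent{\it Step 2: Irrational orders.}
If $\alpha$ is irrational, the $z_l$ are dense in a circle. By \eqref{br}, the meromorphic function $z\mapsto\chi(A+z)^{-1}\wh F(p)$ is then zero, and so are its residues $\chi\pi_\lambda\wh F(p)$. Hence $\wh F(p)=0$ for all $p$ as above, and $f=0$.

\smallskip\noindent{\it Step 3: Rational orders.}
If $\alpha=m/n$ in lowest terms, then $z_0,\dots,z_{n-1}$ are the $n$ roots of $z^n=p^m$. By partial fractions,
$$W(p):=\big(p^m-(-A)^n\big)^{-1}\wh F(p)=\frac1{np^m}\sum_{l=0}^{n-1}z_l(A+z_l)^{-1}\wh F(p),$$
so $\chi W=0$. Let $\lambda$ be an eigenvalue of $A$ and let $p_0$ be one of the $m$ distinct roots of $p^m=(-\lambda)^n$. The residue of $W$ at $p_0$ is $\pi_\lambda\wh F(p_0)/(mp_0^{m-1})$. It vanishes in $\Omega'$, hence $\pi_\lambda\wh F(p_0)=0$.

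Now, if $v\in L^1(\R;H)$ is supported in $[0,T_0]$ and $\wh v(p_0)=0$, then
$$t\mapsto\int_{-\infty}^te^{p_0(t-\tau)}v(\tau)\,d\tau=-\int_t^\infty e^{p_0(t-\tau)}v(\tau)\,d\tau$$
is continuous, is supported in $[0,T_0]$, and has Laplace transform $\wh v(p)/(p-p_0)$. It is bounded by $\|v\|_{L^1}$, as one of the two expressions shows according to the sign of $\re p_0$. Applying this $m$ times to $\pi_\lambda F$, we obtain $w_\lambda\in C(\R;\ker(A-\lambda))$, supported in $[0,T_0]$, with
$$\big(p^m-(-\lambda)^n\big)\wh w_\lambda(p)=\pi_\lambda\wh F(p),\qquad\sup_t\|w_\lambda(t)\|\le T_0^{m-1}\|\pi_\lambda F\|_{L^1}.$$
Minkowski's inequality gives $\sum_\lambda\|\pi_\lambda F\|_{L^1}^2\le\|F\|_{L^1}^2$. So the orthogonal series $w:=\sum_\lambda w_\lambda$ converges uniformly, and \eqref{null} holds. Finally $\chi w=0$, because $\wh w=W$.

\smallskip\noindent{\it Step 4: The converse.}
Only (ii) needs a proof. If \eqref{null} holds with $\chi w=0$, then \eqref{lap} reads
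$$\wh u(p)=\sum_{k=0}^{n-1}p^{\alpha(n-1-k)}(-A)^k\wh w(p),\qquad\re p>0 .$$
Since $A$ is local, $\chi\wh u=0$. Thus $\chi u(t)=0$ for a.e. $t>0$.\qed

\begin{rmk}\label{r1}
If a product $\sigma(t)g(x)$ with $\sigma\ne0$ has the form \eqref{null} with $\chi w=0$, then dividing by $\wh\sigma$ shows that $p\mapsto\chi(p^m-(-A)^n)^{-1}\rho^{-1}g$ is zero. Taking residues, we get $g=0$. This recovers \cite[Theorem 1.1]{KSXY}.
\end{rmk}

\subsection{Proof of Corollary \ref{c1}}
Let $\alpha=m/n$ in lowest terms, $\Omega':=\Omega\setminus\overline{\mathcal O}$ and $T_1:=0$. Since $h_K\to h_0$ as $K\to\infty$, we can pick $K\ge2n$ with $h_K\ne0$. Take $\beta\in C_0^\infty(0,T_0)\setminus\{0\}$. The sources $\beta^{(m)}\rho h_K$ and $\beta\rho(-A)^nh_K$ are distinct, because $\beta$ and $\beta^{(m)}$ are linearly independent. Their difference has the form \eqref{null} with $w=\beta h_K$.\qed

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c2}}\label{s4}

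From now on $\rho$ is Lipschitz continuous. We put
$$S_N:=\sum_{n=1}^N\log\frac1{\delta_n},\qquad E_N:=N^2+S_N\in(0,+\infty].$$
Thus $N_\alpha(\eps)$ is the first $N$ such that $e^{-NE_N}\le\eps$. When $E_N$ is finite, the inequality $E_N\ge N^2$ gives
\begin{equation}\label{small}
N\log(NE_N)=o(E_N)\quad\mbox{as }N\to\infty,\mbox{ uniformly in }\alpha .
\end{equation}
The next two propositions are proved in Sections \ref{s5} and \ref{s6}.

\begin{prop}\label{pU}
There is $C_1\ge1$ such that $\omega_\alpha(e^{-C_1NE_N})\le CN^{-s}$ whenever $N$ is large and $E_N<\infty$.
\end{prop}

\begin{prop}\label{pL}
There is $c_1>0$ such that $\omega_\alpha(e^{-c_1NE_N})\ge cN^{-s}$ whenever $N$ is large, the case $E_N=\infty$ included.
\end{prop}

\subsection{Proof of Theorem \ref{t2}}
Both $E_N$ and $\omega_\alpha$ are non-decreasing. Put $N_*:=N_\alpha(\eps)$. If $N_*=\infty$, then $\eps=0$ and all the $E_N$ are finite, so Proposition \ref{pU} gives $\omega_\alpha(0)=0$.

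Let $N_*<\infty$. Fix a large integer $k\ge1/c_1$ and take $N=kN_*$. Then $e^{-c_1NE_N}\le e^{-N_*E_{N_*}}\le\eps$, and Proposition \ref{pL} gives the lower bound in \eqref{main}. For the upper bound we may assume that $N_*$ is large, since $\omega_\alpha\le C$. We take $N=\lfloor(N_*-1)/C_1\rfloor$. By the minimality of $N_*$ we have $e^{-C_1NE_N}>\eps$. In particular $E_N<\infty$, and Proposition \ref{pU} applies.\qed

\subsection{Proof of Corollary \ref{c2}}
We need an elementary lemma, which will also serve in Section \ref{s5}.

\begin{lem}\label{lA}
Assume that $S_N<\infty$, and let $n$ minimize $\delta_n$ over $\{1,\dots,N\}$. Then
$$S_N\le N\log N+\frac{6N}n\log\frac1{\delta_n}.$$
\end{lem}

\begin{proof}
Let $m$ be an integer nearest to $n\alpha$. By minimality, $m$ and $n$ are coprime, and Dirichlet's theorem gives $\delta_n\le1/N$. Hence $|k\alpha-km/n|\le1/n$ for $1\le k\le N$. It follows that $\delta_k\ge1/n$, unless $km\equiv0$ or $\pm1$ modulo $n$. There are at most $3\lceil N/n\rceil\le6N/n$ such exceptional $k$, and they satisfy $\delta_k\ge\delta_n$.
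\end{proof}

Claims (i) and (ii) follow from \eqref{main}, since $N_{m/n}(0)=n$ and $N_\alpha(\eps)\le\lceil|\log\eps|^{1/3}\rceil$.

If $\log(1/\delta_n)=O(n^\gamma)$ with $\gamma\ge2$, then $E_N=O(N^\gamma)$ by Lemma \ref{lA}. Hence $|\log\eps|=O(N_\alpha(\eps)^{\gamma+1})$, which gives the estimate in (iii). Conversely, this estimate forces $\alpha$ to be irrational, by (i). For $\eps=e^{-NE_N}$ we have $N_\alpha(\eps)=N$, so \eqref{main} yields $NE_N=O(N^{\gamma+1})$. Thus $\log(1/\delta_N)\le E_N=O(N^\gamma)$.

The last claim follows from (ii) and (iii) with $\gamma=2$. Indeed, $1/\delta_n$ grows at most polynomially for almost every $\alpha$ by the Borel--Cantelli lemma, and for algebraic irrational $\alpha$ by Liouville's theorem.\qed

\section{The upper bound: proof of Proposition \ref{pU}}\label{s5}

We write $E:=E_N<\infty$. Let $f$ satisfy \eqref{src}, $\|F\|_s\le1$ and $\|u\|_{L^2(Q')}\le e^{-L}$. Step 1 encodes the data in an entire function of two variables. Steps 2 and 3 propagate its smallness along the curve $(e^\zeta,e^{\alpha\zeta})$. Step 4 estimates Taylor coefficients, and Step 5 returns to $f$.

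We shall use the following consequence of Hermite's interpolation formula. Let $\psi$ be holomorphic near $\{|z|\le\varrho\}$. Let $z_0,\dots,z_K$ be distinct points of $\{|z|\le r\}$, where $r\le\varrho/2$, and let $\ell_0,\dots,\ell_K$ be their Lagrange basis. Then
\begin{equation}\label{herm}
\|\psi(z)\|\le\sum_{l=0}^K|\ell_l(z)|\,\|\psi(z_l)\|+2\Big(\frac{4r}\varrho\Big)^{K+1}\max_{|z'|=\varrho}\|\psi(z')\|,\qquad|z|\le r .
\end{equation}

\smallskip\noindent{\it Step 1: An entire function.}
With $\mathcal D$ as in Proposition \ref{pD}, we put
$$\Psi(p,z):=\chi(A+z)^{-1}\wh F(p)-\int_0^Te^{-pt}\chi u(t)\,dt,\qquad\Phi(p,z):=\mathcal D(z)\Psi(p,z),$$
and $\varphi(\zeta):=\Phi(e^\zeta,e^{\alpha\zeta})$. By Proposition \ref{pD} and \eqref{ana}, $\Phi$ is entire and
\begin{equation}\label{Phi}
\log\|\Phi(p,z)\|\le C\big(1+|p|+|z|^{1/\alpha_+}\big).
\end{equation}

Fix $T_2\in(\max(T_0,T_1),T)$. By \eqref{ana} and Cauchy's estimates, $\chi u$ has Lipschitz constant at most $C$ on $[T_2,T]$. Its $L^2$ bound then gives $\|\chi u(t)\|\le Ce^{-L/2}$ on this interval. We apply the two-constants theorem in $\frac12(T_0+T_2)+\Sigma$, where $\|u\|\le C$. For each $\tau>T+1$ it provides $c_\tau>0$ such that $\|\chi u(t)\|\le Ce^{-c_\tau L}$ on $[T,\tau]$, with $C$ independent of $\tau$. By \eqref{lap}, $\Psi(p,p^\alpha)=\int_T^\infty e^{-pt}\chi u(t)\,dt$ for $p>0$. So there is $C_0$, independent of $\tau$, such that
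\begin{align}
\|\varphi(\zeta)\|&\le\exp\big(C_0(1+e^{\re\zeta})\big),&&\zeta\in\C,\label{gr}\\
\|\varphi(\log p)\|&\le e^{C_0(1+p)}\big(e^{-c_\tau L}+e^{-\tau p}\big),&&p\ge1.\label{sm}
\end{align}

\smallskip\noindent{\it Step 2: Propagation of smallness in a sector.}
We claim that there is $C_2\ge1$ such that, if $R\ge100$ and $L\ge C_2R$, then
\begin{equation}\label{sec}
\|\varphi(\log R+\zeta)\|\le Ce^{-R/|\zeta|}\qquad\mbox{for }|\im\zeta|\le-\re\zeta,\ |\zeta|\ge C_2 .
\end{equation}
For $\re w<0$, put $\mathcal Z(w):=w-2\log(1-w)$. We have $e^{\re\mathcal Z(w)}\le|1-w|^{-2}\le\re\frac1{1-w}$. Hence, by \eqref{gr}, the subharmonic function
$$v(w):=\log\|\varphi(\log R+\mathcal Z(w))\|-C_0-C_0R\,\re\frac1{1-w}$$
is non-positive in the left half-plane. On $[-2,-1]$ we have $e^{\mathcal Z(w)}\ge1/70$. So \eqref{sm} gives $v\le-\tau R/140$ there, provided that $c_\tau L\ge\tau R$.

It follows that $v\le-\tau R\,\mathfrak h/140$, where $\mathfrak h$ is the harmonic measure of $[-2,-1]$ in the left half-plane slit along this segment. Harnack's inequality in $\{\re w<-2\}$ shows that $\mathfrak h(w)\ge c/|w|$ in
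$$\mathcal W:=\{w:\ \re w\le-|w|/2,\ |w|\ge8\}.$$
We now fix $\tau$ so that $c\tau/140\ge C_0+2$, and obtain
$$\log\|\varphi(\log R+\mathcal Z(w))\|\le C_0-2R/|w|,\qquad w\in\mathcal W .$$
Let $\zeta$ be as in \eqref{sec}, with $C_2\ge\tau/c_\tau$ large. The closed disc $|w-\zeta|\le|\zeta|/10$ lies in $\mathcal W$ and is mapped into itself by $w\mapsto\zeta+2\log(1-w)$. A fixed point of this map satisfies $\mathcal Z(w)=\zeta$, which proves \eqref{sec}.

\smallskip\noindent{\it Step 3: Smallness on $N+1$ branches.}
Put $\Gamma:=2500$, $R:=50\Gamma NE$, $C_1:=50\Gamma C_2$ and $L:=C_1NE$. For $N$ large, \eqref{sec} yields
\begin{equation}\label{sec2}
\|\varphi(\log R+\zeta)\|\le Ce^{-25E}\qquad\mbox{for }|\im\zeta|\le-\re\zeta,\ N\le|\zeta|\le2\Gamma N .
\end{equation}
We claim that
\begin{equation}\label{deep}
\|\varphi(\zeta)\|\le e^{-20E}\qquad\mbox{for }\re\zeta=-7N,\ 0\le\im\zeta\le7N .
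\end{equation}
If $\log R\le\Gamma N$, this follows directly from \eqref{sec2}.

Assume that $\log R>\Gamma N$. Then $E\ge e^N$, so $\alpha$ is very close to a rational number. Let $n$ be as in Lemma \ref{lA}, let $m$ be the integer nearest to $n\alpha$, and put $\alpha':=\alpha-m/n$. Since $N^2+N\log N\le E/7$, Lemma \ref{lA} gives
\begin{equation}\label{near}
\log\frac1{\delta_n}\ge\frac{nE}{7N}.
\end{equation}
In particular $m\ge1$, and $r:=|\alpha'|\log R$ satisfies $4r\le4\delta_n\log R\le\delta_n^{1/2}$. We introduce the entire function
$$\widetilde\Phi(y,\eta):=\Phi(y^n,y^me^\eta),\qquad\mbox{so that}\qquad\varphi(\zeta)=\widetilde\Phi(e^{\zeta/n},\alpha'\zeta).$$

Fix $y$ with $|y|^n=Re^{-\Gamma N}>1$. Then $|y|^m\le e^r(Re^{-\Gamma N})^\alpha$, so \eqref{Phi} gives
$$\log\|\widetilde\Phi(y,\eta)\|\le CRe^{-\Gamma N}\le E,\qquad|\eta|\le1 .$$
Write $y=e^{\zeta_0/n}$ with $0\le\im\zeta_0<2\pi n$. Put $K:=\lceil350N/n\rceil$ and $\zeta_l:=\zeta_0+2\pi inl$ for $0\le l\le K$. We have $\re\zeta_l=\log R-\Gamma N$ and $0\le\im\zeta_l\le\Gamma N$. Hence $\|\widetilde\Phi(y,\alpha'\zeta_l)\|\le Ce^{-25E}$, by \eqref{sec2}.

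The nodes $\alpha'\zeta_l$ lie in the disc $|\eta|\le r$ and are at least $2\pi|\alpha'|$ apart. Their Lagrange polynomials are thus bounded by $(\log R)^K$ in this disc. From \eqref{herm} with $\varrho=1$, \eqref{small} and \eqref{near}, we get
$$\|\widetilde\Phi(y,\eta)\|\le C(K+1)(\log R)^Ke^{-25E}+2\delta_n^{K/2}e^E\le e^{-20E},\qquad|\eta|\le r .$$
By the maximum principle in $y$, the same bound holds for $|y|\le1$. The points $\zeta$ in \eqref{deep} satisfy $|e^{\zeta/n}|\le1$ and $|\alpha'\zeta|\le r$, so \eqref{deep} is proved.

\smallskip\noindent{\it Step 4: Taylor coefficients.}
The function $\Psi$ is holomorphic and bounded by $C$ near $\{|p|\le1,\ |z|\le\lambda_1/2\}$. Fix $p=e^\zeta$ with $\re\zeta=-7N$ and $0\le\im\zeta<2\pi$. The points $z_l:=e^{\alpha(\zeta+2\pi il)}$, $0\le l\le N$, lie on the circle of radius $r:=e^{-7\alpha N}$. By \eqref{deep} and the last claim of Proposition \ref{pD}, we have $\|\Psi(p,z_l)\|\le4e^{-20E}$.

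Since $|z_l-z_{l'}|\ge4r\delta_{|l-l'|}$ for $l\ne l'$, the Lagrange polynomials of these nodes are bounded by $e^{2S_N}$ for $|z|\le r$. So \eqref{herm} gives
$$\|\Psi(p,z)\|\le4(N+1)e^{-18E}+C(Cr)^{N+1}\le C^Ne^{-7\alpha N^2},\qquad|p|=e^{-7N},\ |z|=e^{-7\alpha N}.$$
For $k\ge1$, the coefficient of $p^jz^k$ in $\Psi$ is $\frac{(-1)^{j+k}}{j!}\chi A^{-k-1}\int_0^Tt^jF(t)\,dt$. We take $k:=\lfloor N/4\rfloor$ and $0\le j\le\alpha_-N/4$, so that $j+\alpha k\le\alpha N/2$. Cauchy's estimates then yield
\begin{equation}\label{mom}
\Big\|\chi A^{-k-1}\int_0^Tt^jF(t)\,dt\Big\|\le j!\,C^Ne^{-7\alpha N^2/2}\le e^{-3\alpha_-N^2}.
\end{equation}

\smallskip\noindent{\it Step 5: End of the proof.}
Let $\mathcal P_j$ be the orthonormal Legendre polynomials on $(0,T)$, and put $F_j:=\int_0^T\mathcal P_j(t)F(t)\,dt$. The moduli of the coefficients of $\mathcal P_j$ add up to at most $C^{j+1}$. So \eqref{mom} gives $\|\chi A^{-k-1}F_j\|\le e^{-2\alpha_-N^2}$ for $j\le\alpha_-N/4$.

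We apply \eqref{sp} to $A^{-k-1}F_j$ with $\mu:=k/C_*$. As $\|F_j\|\le1$, we obtain for these $j$ that
$$\|\Pi_{\mu/2}F_j\|\le\Big(\frac\mu2\Big)^{2k+2}\|A^{-k-1}F_j\|\le e^k\Big(\Big(\frac\mu2\Big)^{2k+2}e^{-2\alpha_-N^2}+4^{-k-1}\Big)\le e^{-cN}.$$
On the other hand, $\|F-\Pi_{\mu/2}F\|_{L^2(0,T;H)}\le(\mu/2)^{-s}$. The classical estimate for Legendre expansions \cite{CQ}, applied to each coordinate of $F$ in an orthonormal basis of $H$, reads
$$\sum_{j>\alpha_-N/4}\|F_j\|^2\le CN^{-2s}\|F\|_{H^s(0,T;H)}^2 .$$
These three bounds give $\|F\|_{L^2(0,T;H)}\le CN^{-s}$.\qed

\section{The lower bound: proof of Proposition \ref{pL}}\label{s6}

We look for sources $F=P(\partial_t,-A)(\beta h_K)$, where $\beta$ is a function of time and $P$ is a polynomial. By \eqref{loc}, the data are small if $P(p,p^\alpha)$ is small. The polynomial $P$ will be the sum of a main part of degree $O(N)$ and a tiny correction of much higher degree.

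For $P(p,z)=\sum c_{jk}p^jz^k$ and an entire function $\psi$, we put
$$|P|_1:=\sum|c_{jk}|,\qquad|P|_N:=\sum|c_{jk}|N^{j+2k},\qquad\langle P,\psi\rangle:=\sum c_{jk}\psi(j+k\alpha).$$
We call the numbers $j+k\alpha$ with $c_{jk}\ne0$ the \emph{exponents} of $P$.

\subsection{Polynomials that are small on the curve}

\begin{lem}\label{lP}
Let $\Lambda\ge1$. There are $c_\Lambda,N_\Lambda>0$ with the following property. If $N\ge N_\Lambda$ and $E:=E_N<\infty$, then there are an integer $J\in[c_\Lambda NE,NE]$ and real polynomials $P_0,P_1$, with exponents at most $J$, such that:
\begin{enumerate}[(i)]
\item $|P_0|_1=1$, $\deg_pP_0\le200N$ and $\deg_zP_0\le100N$;
\item $|P_1|_1\le e^{-E}$ and $\deg_zP_1\le N$;
\item $P:=P_0-P_1$ satisfies $|P(e^\zeta,e^{\alpha\zeta})|\le2e^{-2J}$ for $\re\zeta\le0$, $|\zeta|\le\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: The main part.} We use a divided difference, as in Hermite's classical construction of small exponential sums. Since $E<\infty$, the numbers $j+k\alpha$ with $0\le j\le2N$ and $0\le k\le N$ are distinct. They form a set $\Xi\subset[0,4N]$ containing $2N$. By the residue theorem, the formula
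$$\langle P_*,\psi\rangle=\frac1{2\pi i}\oint_{|\xi|=10N}\frac{\psi(\xi)}{\xi-2N}\prod_{\xi'\in\Xi\setminus\{2N\}}\frac{2N-\xi'}{\xi-\xi'}\,d\xi$$
defines a real polynomial $P_*$ with $\deg_pP_*\le2N$ and $\deg_zP_*\le N$, in which $p^{2N}$ has coefficient $1$.

The product has at least $2N^2$ factors. On the contour, each has modulus at most $|2N-\xi'|/(6N)\le1/3$. Moreover, for each $k\in\{1,\dots,N\}$ there is $j\in\{0,\dots,2N\}$ with $|2N-j-k\alpha|=\delta_k$. Therefore
$$|\langle P_*,\psi\rangle|\le2\cdot3^{-2N^2}e^{-S_N}\max_{|\xi|\le10N}|\psi|\le e^{-E}\max_{|\xi|\le10N}|\psi|.$$
The maximum of $|P_*|$ on the unit torus is at least $1$, so $|P_*^{100}|_1\ge1$. We put $P_0:=P_*^{100}/|P_*^{100}|_1$, which satisfies (i). Iterating the identity $\langle P'P'',\psi\rangle=\langle P',\xi\mapsto\langle P'',\psi(\xi+\cdot)\rangle\rangle$, valid for any two polynomials $P'$ and $P''$, we get
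\begin{equation}\label{P0}
|\langle P_0,\psi\rangle|\le e^{-100E}\max_{|\xi|\le1000N}|\psi| .
\end{equation}

\smallskip\noindent{\it Step 2: The exponents of the correction.}
Put $\eta:=1/(30\Lambda)$, $M:=\lfloor\eta NE\rfloor$ and
$$y_l:=\frac4{NE}\int_0^l\max(t,E)\,dt,\qquad1\le l\le M .$$
These numbers satisfy
\begin{equation}\label{y}
0\le y_l\le\frac{2(l^2+E^2)}{NE},\qquad|y_l-y_{l'}|\ge\max\Big(\frac{4|l-l'|}N,\frac{2|l^2-l'^2|}{NE}\Big).
\end{equation}
Let $k_l\in\{0,\dots,N\}$ be the residue of $l$ modulo $N+1$. Let $j_l\ge0$ be an integer nearest to $2N+y_l-k_l\alpha$, and put $\xi_l:=j_l+k_l\alpha$. Thus $|\xi_l-2N-y_l|\le1/2$. We claim that the $\xi_l$ are distinct and that, for each $l$,
\begin{equation}\label{pert}
\prod_{l'\ne l}\frac{|y_l-y_{l'}|}{|\xi_l-\xi_{l'}|}\le e^{3E}.
\end{equation}

If $|y_l-y_{l'}|<2$, then $|l-l'|<N/2$. There are at most $N$ such $l'\ne l$. Their residues $k_{l'}$ differ from each other and from $k_l$, and $|\xi_l-\xi_{l'}|\ge\delta_{|k_l-k_{l'}|}>0$. These indices contribute at most $2^Ne^{2S_N}$ to the product.

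For the other indices we have $|\xi_l-\xi_{l'}|\ge|y_l-y_{l'}|-1$, so the corresponding factor is at most $\exp(2/|y_l-y_{l'}|)$. By \eqref{y}, they contribute at most $\exp(N(1+\log M))$. In view of \eqref{small}, this proves \eqref{pert}.

\smallskip\noindent{\it Step 3: The correction.}
Let $\ell_1,\dots,\ell_M$ be the Lagrange basis for the nodes $\xi_1,\dots,\xi_M$. For $|\xi|\le1000N$, we infer from \eqref{y} and $N^2\le E$ that
$$|\xi-\xi_{l'}|\le1003N+y_{l'}\le\frac2{NE}\big(l'^2+(25E)^2\big).$$
Together with \eqref{y} and \eqref{pert}, this gives
$$|\ell_l(\xi)|\le e^{3E}\prod_{\substack{1\le l'\le M\\ l'\ne l}}\frac{l'^2}{|l^2-l'^2|}\ \prod_{l'\ge1}\Big(1+\frac{(25E)^2}{l'^2}\Big).$$
The first product equals $2(M!)^2/((M-l)!\,(M+l)!)\le2$. The second equals $\sinh(25\pi E)/(25\pi E)$. Hence $|\ell_l(\xi)|\le e^{83E}$ for $|\xi|\le1000N$. We define
$$P_1:=\sum_{l=1}^M\langle P_0,\ell_l\rangle\,p^{j_l}z^{k_l}.$$
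By \eqref{P0} we have $|P_1|_1\le Me^{-17E}\le e^{-E}$, which proves (ii).

\smallskip\noindent{\it Step 4: Smallness on the curve.}
Put $J:=\lceil3\eta^2NE\rceil$. The exponents of $P_0$ are at most $400N$, and $\xi_l\le2\eta^2NE+2E/N+2N+1$. So, for $N\ge N_\Lambda$, all the exponents lie in $[0,J]$, and $J\le4\eta M$.

By construction, $\langle P,\psi\rangle=0$ for every polynomial $\psi$ of degree less than $M$. Also $P(e^\zeta,e^{\alpha\zeta})=\langle P,\xi\mapsto e^{\zeta\xi}\rangle$. For $\re\zeta\le0$ and $|\zeta|\le\Lambda$, Taylor's formula therefore gives
$$|P(e^\zeta,e^{\alpha\zeta})|\le|P|_1\frac{(\Lambda J)^M}{M!}\le2(4e\eta\Lambda)^M\le2e^{-M}\le2e^{-2J}.\qedhere$$
\end{proof}

\subsection{A Bernstein inequality}
For $K\ge1$, let $\beta_K$ be the $K$-fold convolution of the uniform probability density on $(0,T_0/(2K))$. It is supported in $[0,T_0/2]$, and
\begin{equation}\label{box}
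|\wh\beta_K(i\tau)|=|\sinc(T_0\tau/(4K))|^K,\qquad\tau\in\R .
\end{equation}
In the rest of this section $K:=500N$, $h:=h_K$ and $\beta:=\beta_K*\beta_J$ for some integer $J\ge1$. We write $\|\cdot\|_0$ for the norm of $L^2(0,T;H)$.

\begin{lem}\label{lB}
Let $N$ be large, let $P$ have degree at most $200N$ in each variable, and put $F:=P(\partial_t,-A)(\beta h)$. Then, with $C$ independent of $P$ and $J$,
$$\|F\|_0\ge C^{-N}|P|_N,\qquad\|F\|_s\le CN^s\|F\|_0 .$$
\end{lem}

\begin{proof}
For $p\in[0,N]$ and $z\in[0,N^2]$, identity \eqref{loc} gives
$$\chi(A+z)^{-1}\wh F(p)=P(p,z)\,\wh\beta(p)\,\chi(A+z)^{-1}h .$$
The left-hand side has norm at most $C\|F\|_0$, and $\wh\beta(p)\ge e^{-T_0N}$. So Lemma \ref{lG} yields $|P(p,z)|\le C^N\|F\|_0$ on this rectangle. For a polynomial of one variable and degree at most $k$, the sum of the moduli of the coefficients is at most $C^k$ times its maximum modulus on $[0,1]$. Applying this in each variable to $P(Np,N^2z)$, we obtain the first inequality.

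Next, Plancherel's theorem gives
$$\|F\|_s^2\le C\sum_\lambda\int_\R(|\tau|+\sqrt\lambda)^{2s}\|\pi_\lambda\wh F(i\tau)\|^2d\tau .$$
Put $X:=\max(1,|\tau|/N)$ and $Z:=\max(1,\sqrt\lambda/N)$. Then $|\tau|+\sqrt\lambda\le2NXZ$ and $|P(i\tau,-\lambda)|\le|P|_N(XZ)^{400N}$. By \eqref{box} and the definition of $h$,
$$\|\pi_\lambda\wh F(i\tau)\|\le C^N|P|_N(XZ)^{-100N}\|\pi_\lambda h_0\| .$$
We split the sum and the integral according to whether $XZ\le b$ or $XZ>b$, where $b\ge1$. For $N\ge s$, since $\int_\R X^{-2}d\tau=4N$, we find
$$\|F\|_s\le C(bN)^s\|F\|_0+N^sC^Nb^{-N}|P|_N,$$
with $C$ independent of $b$. By the first inequality, a large fixed $b$ gives the second one.
\end{proof}

\subsection{End of the proof}
Suppose first that $E_N=\infty$. Then $\alpha=m/n$ with $n\le N$ and $m<2N$. For $P=p^m-z^n$, the function $F$ of Lemma \ref{lB} is non-zero and supported in $[0,T_0]$, and $\chi u=0$ by \eqref{lap} and \eqref{loc}. Taking $f=\rho F/\|F\|_s$, we get $\omega_\alpha(0)\ge cN^{-s}$.

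Now let $E:=E_N<\infty$. We apply Lemma \ref{lP} with $\Lambda:=\log(4e^2T/T_0)+\pi/2$. With the resulting $J$, we put $R:=4e^2J/T_0$ and
$$F^{(l)}:=P_l\big(R^{-1}\partial_t,-R^{-\alpha}A\big)(\beta h),\quad l=0,1,\qquad F:=F^{(0)}-F^{(1)}.$$
These functions are real-valued and supported in $[0,T_0]$, and $R\ge1$ for $N$ large. By \eqref{box},
\begin{equation}\label{der}
\|\beta^{(j)}\|_{H^s(\R)}\le(4J/T_0)^j\|\beta_K\|_{H^s(\R)}\le C^NR^je^{-2j},\qquad0\le j\le J .
\end{equation}

\smallskip\noindent{\it Step 1: The size of the source.}
The exponents of $P_0$ are at most $400N$. So Lemma \ref{lB} and \eqref{small} give
$$\|F^{(0)}\|_0\ge C^{-N}R^{-400N}\ge e^{-E/4},\qquad\|F^{(0)}\|_s\le CN^s\|F^{(0)}\|_0 .$$
For real $k\in[0,2N]$ we have $\|A^kh\|\le(K/r_0)^{2k}\|h_0\|$. Together with \eqref{der} and Lemma \ref{lP}(ii), this yields $\|F^{(1)}\|_s\le e^{-E}(CN)^{4N}\le e^{-E/2}$. Consequently,
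\begin{equation}\label{size}
\|F\|_s\ge\|F\|_0\ge\tfrac12e^{-E/4},\qquad\|F\|_s\le CN^s\|F\|_0 .
\end{equation}

\smallskip\noindent{\it Step 2: The size of the data.}
Let $u$ be the solution with source $\rho F$. By \eqref{lap} and \eqref{loc},
$$\chi\wh u(p)=P\big(p/R,(p/R)^\alpha\big)\,\wh\beta(p)\,\chi(A+p^\alpha)^{-1}h .$$
We work on the line $\re p=J/T$. If $|p|\le R$, then $\zeta=\log(p/R)$ satisfies $\re\zeta\le0$ and $|\zeta|\le\Lambda$, so Lemma \ref{lP}(iii) applies. If $|p|>R$, we use that $|P|_1\le2$ and that the exponents are at most $J$. In both cases
$$\big|P\big(p/R,(p/R)^\alpha\big)\big|\le2e^{-2J}+2|p/R|^J .$$
Plancherel's theorem on this line, \eqref{res} and \eqref{der} now give
$$\|\chi u\|_{L^2(0,T;Y)}\le Ce^J\big(e^{-2J}\|\beta\|_{L^2(\R)}+R^{-J}\|\beta^{(J)}\|_{L^2(\R)}\big)\le C^Ne^{-J}.$$

Finally we take $f:=\rho F/\|F\|_s$. By \eqref{size}, its $L^2$ norm is at least $cN^{-s}$. Since $J\ge c_\Lambda NE$, its data have norm at most $C^Ne^{E/4-J}\le e^{-J/2}$. This proves Proposition \ref{pL} with $c_1:=c_\Lambda/2$.\qed

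\section{Appendix: The spectral inequality}

Burq and Moyano \cite[Theorem 1]{BM} prove the following. On a compact connected $W^{2,\infty}$ manifold with boundary, let $\mathfrak g$ be a Lipschitz metric and $\varkappa$ a positive Lipschitz density. Consider the operator $-\varkappa^{-1}\mathrm{div}(\varkappa\,\mathfrak g^{-1}\nabla\,\cdot)$ with the Dirichlet or the Neumann condition. If $\Omega'$ has positive measure, then every linear combination $v$ of eigenfunctions with eigenvalues at most $\mu^2$ satisfies $\|v\|_{L^\infty}\le Ce^{C\mu}\|v\|_{L^1(\Omega')}$.

To deduce \eqref{sp0}, we remove the potential by a positive multiplier, a device used for the same purpose in \cite{LM}. In the Dirichlet case, let $\psi\ge0$ solve $\cA_q\psi=0$ in $\Omega$ with $\psi=1$ on $\partial\Omega$, and put $\lambda_*:=0$. In the Neumann case, let $\psi\ge0$ be a first eigenfunction of $A$, and put $\lambda_*:=\lambda_1$.

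We may assume that $d<\kappa<\infty$. Elliptic regularity then gives $\psi\in W^{2,\kappa}(\Omega)\subset C^1(\overline\Omega)$. Harnack's inequality gives $\min_{\overline\Omega}\psi>0$; in the Neumann case it is applied near $\partial\Omega$ after flattening and even reflection. For real $v$ in the form domain of $A$, testing the equation for $\psi$ against $\psi v^2$ yields
$$\int_\Omega\big(a\nabla(\psi v)\cdot\nabla(\psi v)+q\psi^2v^2\big)dx=\int_\Omega\big(a\nabla v\cdot\nabla v+\lambda_*\rho v^2\big)\psi^2dx .$$
Thus $\psi^{-1}(A-\lambda_*)\psi$ is the above operator with $\varkappa=\rho\psi^2$ and $\mathfrak g^{-1}=a/\rho$. Both are Lipschitz continuous when $\rho$ is. Since $\psi$ and $1/\psi$ are bounded and $\lambda_*\ge0$, inequality \eqref{sp0} follows.

\end{document}
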